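\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The space of long knots is not a triple loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of long knots in $\R^n$, $n\geq 4$, is known to be a double loop space. We prove that it is not a triple loop space, or even a retract of one, for any such $n$. Using the cosimplicial model for this space, we show that a triple delooping would produce a certain solution of the linearized pentagon equation modulo every odd prime. We then show that there is no such solution modulo primes $p\geq 5$ when $n$ is even, and modulo $3$ when $n$ is odd.
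\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:Intro}

Let $\K_n$ be the space of long knots in $\R^n$, that is, of smooth embeddings $\R\to\R^n$ which agree with a fixed linear embedding outside a fixed interval. For $n\geq 4$, this is a double loop space by a theorem of Salvatore \cite{Sal}. In this paper we determine how many times $\K_n$ can be delooped. The answer is exactly two, for every $n\geq 4$.

The first nonzero homotopy group of $\K_n$ is $\pi_{2n-6}\K_n\cong\Z$ \cite{Bud:Family}. If $\K_n$ were a triple loop space, a generator would extend to a map
\begin{equation}\label{E:Extension}
\Omega^3S^{2n-3}\longrightarrow \K_n.
\end{equation}
We test such a map against the cosimplicial model for $\K_n$. This model gives a map from $\Sigma^3\K_n$ to the configuration space of three points in $\R^n$, along with a five-term relation in the configuration space of four points (Proposition \ref{P:Evaluation}). In the mod $p$ homology of the loop spaces, the relation becomes the linearized pentagon equation. We show that the map \eqref{E:Extension} yields a primitive solution of this equation which has weight $2p$ and is not a Lie element (Proposition \ref{P:Topological}).

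It then remains to rule out such a solution for at least one prime (Propositions \ref{P:Even} and \ref{P:Odd}). The two parities of $n$ behave differently. For even $n$ it is enough to consider the longitudes of infinitesimal braids. For odd $n$ we also need a trace. The main results are these:
\begin{itemize}
\item For $n\geq 4$, the space $\K_n$ is not a retract of a triple loop space. This stays true after localization at any prime $p\geq5$ if $n$ is even, and at $3$ if $n$ is odd (Theorem \ref{T:Main}).
\item The same holds for each stage $T_j\K_n$, $j\geq 4$, of the Taylor tower of $\K_n$. The bound on $j$ is sharp (Remark \ref{R:ThirdStage}).
\item Neither $\K_n$, nor the space of long knots modulo immersions, nor the space of framed long knots is weakly equivalent to an algebra over the little $3$-cubes operad (Corollaries \ref{C:Cubes} and \ref{C:Variants}).
\end{itemize}

Earlier work has mostly been concerned with constructing deloopings. Budney \cite{Bud:Cubes} defined an action of the little $2$-cubes on framed long knots. Sinha \cite{Sin:Operads} obtained one on a model for long knots modulo immersions, and Salvatore \cite{Sal} deduced the result for $\K_n$ itself. Dwyer and Hess \cite{DH} and Turchin \cite{Tur} identified a double delooping of long knots modulo immersions with a space of derived maps of operads.

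The closest results in the opposite direction that we know of are computations of Browder brackets. For example, Sakai \cite{Sak} showed that the bracket defined by Budney's action is nonzero on real homology for odd $n>3$. A nonzero bracket prevents one particular action of the $2$-cubes from extending to the $3$-cubes, but it says nothing about other loop structures on the same space. In fact no rational computation can do so, since a connected loop space is rationally a product of Eilenberg-MacLane spaces and hence an infinite loop space. The obstruction found here depends only on the homotopy type, applies to the unframed knot space, and covers both parities.

Two of our tools are adapted from other settings. The longitudes and the trace in Section \ref{S:Pentagon} are graded, mod $p$ forms of the tangential derivations and the divergence cocycle which Alekseev and Torossian \cite{AT} used to study Drinfeld's pentagon equation in characteristic zero. Lemma \ref{L:SelfMaps} is a weak form of the atomicity of iterated loop spaces of spheres, in the spirit of Cohen and Mahowald \cite{CM}. We prove the versions that we need.

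Section \ref{S:Model} recalls the cosimplicial model and extracts the five-term relation from it. Section \ref{S:Homology} collects the facts we use about the homology of loop spaces. The main theorem is stated and proved in Section \ref{S:Pentagon}, and Section \ref{S:Variants} carries it over to framed knots and links.

Although the question is settled integrally, some of its local versions are left open.
\begin{itemize}
\item We do not decide whether $\K_n$ becomes a triple loop space after localization at $2$ or $3$ when $n$ is even, or at a prime other than $3$ when $n$ is odd. For odd $n$ and $p\geq 5$, an analog of Proposition \ref{P:Odd} in weight $2p$ would show that it does not.
\item Our obstruction starts from the bottom cell of $\K_n$, so it gives no information about deloopings of the highly connected covers of $\K_n$.
\end{itemize}

\section{Conventions and notation}\label{S:Conventions}

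We always assume $n\geq 4$. Spaces and maps are based, equivalences are weak homotopy equivalences, and retracts are taken in the homotopy category.

\textbullet\ \
The letter $p$ denotes an odd prime, and $X_{(p)}$ is the localization of $X$ at $p$. Homology and cohomology have coefficients in $\F_p$ unless we indicate otherwise.

\textbullet\ \
For a finite set $S$, let $C(S)$ be the space of injections $S\to\R^n$. It is simply connected. We write $C(m)$ when $S=\{1,\ldots,m\}$.

\textbullet\ \
The bracket in a graded algebra is $[a,b]=ab-(-1)^{|a||b|}ba$. Our algebras will be generated in degree $n-2$. An element of degree $m(n-2)$ is said to have \emph{weight} $m$.

\textbullet\ \
A \emph{Lie element} of such an algebra is a linear combination of iterated brackets of the generators. We write $a\equiv b$ if $a-b$ is a Lie element.

\textbullet\ \
Let $\T_m=\F_p\langle x_1,\ldots,x_m\rangle$ be the free associative algebra on primitive generators of degree $n-2$. The generators of $\T_2$ and $\T_3$ are also called $x,y$ and $x,y,z$. A word in $x$ and $y$ has \emph{bidegree} $(i,j)$ if it contains $i$ letters $x$ and $j$ letters $y$.

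\textbullet\ \
For $a\in\T_m$ and a word $u$, let $\langle a,u\rangle$ be the coefficient of $u$ in $a$. Let $a^{(i)}$ be the sum of those terms of $a$ whose last letter is $x_i$.

\section{The cosimplicial model for the space of long knots}\label{S:Model}

\subsection{Review of the model}\label{S:Review}

Let $\overline{\K}_n$ be the homotopy fiber of the inclusion of $\K_n$ in the space of long immersions. Let $T_j\K_n$ and $T_j\overline{\K}_n$ be the stages of the Goodwillie-Weiss Taylor towers. Both towers converge for $n\geq4$ \cite{GW,GK}, and we set $T_\infty\K_n=\K_n$.

Sinha \cite{Sin:Operads} constructs a based cosimplicial space $C^\bullet$ with $C^m\simeq C(m)$. The codegeneracies delete a point. For $1\leq i\leq m$, the coface $d^i\colon C^m\to C^{m+1}$ doubles the $i^{th}$ point in a fixed direction. The cofaces $d^0$ and $d^{m+1}$ add a new first or last point at infinity. We replace $C^\bullet$ by a fibrant cosimplicial space without changing notation.

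\begin{thm}[\cite{Sin:Operads,Sal}]\label{T:Model}
For $2\leq j\leq\infty$, there are equivalences
$$
T_j\overline{\K}_n\simeq \Tot^jC^\bullet
\qquad\text{and}\qquad
T_j\K_n\simeq\hofiber\big(\Tot^jC^\bullet\to\Tot^2C^\bullet\big).
$$
\end{thm}

We recall why the second equivalence follows from the first. The immersion functor is polynomial of degree one, so the fiber of $T_j\to T_2$ is the same for $\K_n$ as for $\overline{\K}_n$. Moreover, $T_2\K_n$ is contractible. Indeed, it is equivalent to the space of maps $\Delta^2\to S^{n-1}$ which are constant on two of the three edges, with the third edge recording the tangent directions.

We also need the layers of the tower. Let $N^j$ be the total homotopy fiber of the $j$-cube $S\mapsto C(S)$, $S\subset\{1,\ldots,j\}$, whose maps delete points.

\begin{prop}[\cite{BK}, Ch.~X, \S6; \cite{Sin:Top}; \cite{MV}, Section 4]\label{P:Layers}
The fiber of the map $\Tot^jC^\bullet\to\Tot^{j-1}C^\bullet$ is $\Omega^jN^j$. The space $N^j$ is $(j-1)(n-2)$-connected, and $\pi_*N^j$ is the subgroup of $\pi_*C(j)$ on which all $j$ deletion maps vanish.
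\end{prop}

\subsection{The five-term relation}\label{S:FiveTerm}

Deleting the third point gives a fibration $C(3)\to C(2)$ which has a section and has fiber $S^{n-1}\vee S^{n-1}$. Let
$$
w\colon S^{2n-3}\longrightarrow C(3)
$$
be the Whitehead product of the two spheres in the fiber. Each of the three deletion maps kills at least one of these spheres, and so it kills $w$.

\begin{prop}\label{P:Evaluation}
Let $4\leq j\leq\infty$. There are a map $e\colon\Sigma^3T_j\K_n\to C(3)$ and a class $v\in\pi_{2n-6}T_j\K_n$ such that
\begin{enumerate}
\item the composite of $e$ with each deletion map $C(3)\to C(2)$ is null-homotopic;
\item $\sum_{i=0}^4(-1)^i\,d^i\circ e=0$ in the abelian group $[\Sigma^3T_j\K_n,C(4)]$;
\item $e\circ\Sigma^3v\simeq w$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $T_j\K_n$ with the fiber $F_j$ of $\Tot^jC^\bullet\to\Tot^2C^\bullet$. A point of $F_j$ is a cosimplicial map from the $j$-skeleton of $\Delta^\bullet$ to $C^\bullet$ which sends the $2$-skeleton to the basepoint. Evaluation in cosimplicial degrees $3$ and $4$ gives maps
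$$
e\colon(\Delta^3/\partial\Delta^3)\wedge F_j\longrightarrow C^3
\qquad\text{and}\qquad
e'\colon(\Delta^4/\mathrm{sk}_2\Delta^4)\wedge F_j\longrightarrow C^4.
$$
The composite of $e$ with a codegeneracy factors through evaluation in degree $2$, so it is constant. This proves (1). The faces of $\Delta^4$ give five classes in $\pi_3(\Delta^4/\mathrm{sk}_2\Delta^4)$ whose alternating sum is zero, and $e'$ restricts to $d^i\circ e$ on the $i^{th}$ of them. This proves (2).

By Proposition \ref{P:Layers}, $w$ is an element of $\pi_{2n-3}N^3=\pi_{2n-6}F_3$. The layer $\Omega^iN^i$ is $((i-1)(n-3)-1)$-connected. This number tends to infinity with $i$ and is at least $2n-6$ for $i\geq4$. Hence $F_j\to F_3$ is an isomorphism on $\pi_{2n-6}$, and we take $v$ to be the preimage of $w$.
\end{proof}

\begin{rem}\label{R:ThirdStage}
Theorem \ref{T:Model} and Proposition \ref{P:Layers} give $T_3\K_n\simeq\Omega^3N^3$. Thus the third stage is a triple loop space.
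\end{rem}

\section{Homology of loop spaces}\label{S:Homology}

\subsection{Loop spaces of configuration spaces}\label{S:LoopConf}

Let $\A_S$ be the Hopf algebra $H_*(\Omega C(S))$, and let $\A_m=H_*(\Omega C(m))$.

\begin{thm}[\cite{CG}]\label{T:CohenGitler}
The algebra $\A_S$ is generated by spherical classes $t_{ij}$ of degree $n-2$, for distinct $i,j\in S$, subject to the relations
$$
t_{ji}=(-1)^nt_{ij},\qquad [t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
$$
where $i,j,k,l$ are distinct.
\end{thm}

The class $t_{ij}$ comes from a sphere on which the direction from the $j^{th}$ point to the $i^{th}$ has degree one, and the directions between all other pairs of points have degree zero. A partially defined function $\phi\colon S'\to S$ induces a map of Hopf algebras
$$
\phi^*\colon\A_S\longrightarrow\A_{S'},\qquad
t_{ij}\longmapsto\sum_{\phi(i')=i,\ \phi(j')=j}t_{i'j'}.
$$
The maps induced by cofaces and by deletions are of this form.

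For $i\in S$, the fibration $C(S)\to C(S-\{i\})$ has a section, and its fiber is a wedge of spheres. After looping it is therefore a product. It follows that the $t_{ij}$, for this fixed $i$, generate a free associative subalgebra of $\A_S$, and that this subalgebra contains every primitive element which is killed by the deletion of $i$.

We will use the following standard description of the primitives of a free algebra \cite[\S6]{MM}. The primitives of $\T_m$ are spanned by the Lie elements and the iterated $p^{th}$ powers of Lie elements of even degree. Moreover, $(a+b)^p\equiv a^p+b^p$ for Lie elements $a,b$ of even degree.

In $\A_3$, the relations of Theorem \ref{T:CohenGitler} give three expressions for one element,
\begin{equation}\label{E:c}
c=[t_{12},t_{13}]=(-1)^{n+1}[t_{21},t_{23}]=[t_{31},t_{32}].
\end{equation}

\begin{defin}\label{D:Cocycle}
A \emph{primitive cocycle} is a primitive element $f\in\A_3$ which is killed by all three deletions and satisfies the linearized pentagon equation
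\begin{equation}\label{E:Pentagon}
d^0f-d^1f+d^2f-d^3f+d^4f=0\qquad\text{in }\A_4.
\end{equation}
\end{defin}

A primitive cocycle $f$ lies in each of the three free subalgebras of $\A_3$ described above. So there are unique primitive elements $g_1,g_2,g_3\in\T_2$ with
\begin{equation}\label{E:ThreeForms}
f=g_1(t_{12},t_{13})=g_2(t_{21},t_{23})=g_3(t_{31},t_{32}).
\end{equation}

\begin{lemma}\label{L:LeadingTerm}
Let $f$ be a primitive cocycle of weight $2p$. Then there is $\theta\in\F_p$ such that $f\equiv\theta c^p$ in $\A_3$ and
$$
g_1\equiv(-1)^{n+1}g_2\equiv g_3\equiv\theta[x,y]^p\qquad\text{in }\T_2.
$$
\end{lemma}

\begin{proof}
Modulo Lie elements, $g_3$ is a combination of $p^{th}$ powers of Lie elements of weight two. If $n$ is even, the Lie elements of weight two are the multiples of $[x,y]$. If $n$ is odd, we also have $x^2$ and $y^2$. However, the powers $x^{2p}$ and $y^{2p}$ cannot occur, since $g_3(x,0)=g_3(0,y)=0$ and Lie elements in one generator vanish in weights above two. Thus $g_3\equiv\theta[x,y]^p$ and $f\equiv\theta c^p$ for some $\theta$.

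Fix $i\in\{1,2,3\}$. By the relations, the Lie polynomials in the two elements $t_{ij}$ form an ideal in the Lie algebra of all Lie elements of $\A_3$. The quotient has a single generator, so this ideal contains all Lie elements of weight above two. In particular it contains $f-\theta c^p$. The statements about $g_1$ and $g_2$ now follow from \eqref{E:c}.
\end{proof}

\subsection{Self-maps of the triple loop space of a sphere}\label{S:SelfMaps}

In this subsection all spaces are localized at $p$. Let $k\geq2$, and regard $Y=\Omega S^{2k-1}$ as a subcomplex of $X=\Omega^3S^{2k+1}$ by means of the double suspension. Both spaces are simply connected. We use two classical facts.

The first is part of F.~Cohen's computation of the homology of iterated loop spaces \cite[Part III]{CLM}. The algebra $H_*(Y)$ is polynomial on a class of degree $2k-2$ and injects into $H_*(X)$. In degrees up to $2kp-2$, a complement is spanned by a class $q$ of degree $2kp-2$ and its nonzero Bockstein. The double homology suspension of $q$ generates $H_{2kp}(\Omega S^{2k+1})$.

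The second is that the double suspension
\begin{equation}\label{E:DoubleSuspension}
\pi_{2kp-4}Y=\pi_{2kp-3}S^{2k-1}\longrightarrow\pi_{2kp-1}S^{2k+1}=\pi_{2kp-4}X
\end{equation}
is not injective. By the exact sequence for the double suspension \cite{Toda}, this amounts to the absence of elements of mod $p$ Hopf invariant one in $\pi_{2kp}S^{2k+1}$ for $k\geq2$, which is proved in \cite{Liu,SY}.

\begin{lemma}\label{L:SelfMaps}
Let $\psi\colon X\to X$ be a map which is an isomorphism on $\pi_{2k-2}$. Then its adjoint $\Sigma^2X\to\Omega S^{2k+1}$ is nonzero on $H_{2kp}$.
\end{lemma}

\begin{proof}
Put $l=2kp-3$. By the first fact, the pair $(X,Y)$ is $(l-1)$-connected and $\pi_l(X,Y)\cong\Z/p$. Let $\xi\in H^l(X)$ be the image of the fundamental class of the pair. It spans $H^l(X)$, since $l$ is odd.

We claim that $\psi^*\xi\neq0$. This class is the obstruction to deforming $\psi$ into $Y$ on the $l$-skeleton $X^l$. If it vanished, we would obtain a map $X^l\to Y^l$ whose restriction to $Y^l$ has unit degree $u\in\Z_{(p)}$ on the bottom cell. Here we give $Y$ its usual cell structure, with one cell in each dimension divisible by $2k-2$. The rational cohomology ring of $Y^l$ is generated by the bottom class, so this self-map of $Y^l$ has degree $u^i$ on the $i^{th}$ cell and is an equivalence. Then $Y^l\to X^l$ would be injective on $\pi_{l-1}$, which contradicts the second fact. Thus $\psi^*\xi$ is a nonzero multiple of $\xi$.

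Let $\gamma$ generate $H^{2kp}(\Omega S^{2k+1})$, and let $\zeta\in H^{l+1}(X)$ be its double cohomology suspension. Then $\zeta$ is nonzero on $q$. It restricts to zero on $Y$, because $Y\to X$ factors through $\Omega^2S^{2k}$ and $\gamma$ vanishes on $S^{2k}$. The Bockstein $\beta\xi$ has the same two properties, and the kernel of $H^{l+1}(X)\to H^{l+1}(Y)$ is one-dimensional. So $\zeta$ is a nonzero multiple of $\beta\xi$, and therefore $\psi^*\zeta\neq0$. Under the suspension isomorphism, $\psi^*\zeta$ is the pullback of $\gamma$ along the adjoint of $\psi$.
\end{proof}

\section{Deloopings and the pentagon equation}\label{S:Pentagon}

We can now state the main result.

\begin{thm}\label{T:Main}
Let $n\geq4$ and $4\leq j\leq\infty$. Suppose that $n$ is even and $p\geq5$, or that $n$ is odd and $p=3$. Then $(T_j\K_n)_{(p)}$ is not a retract of a triple loop space. In particular, for every $n\geq 4$ the space $\K_n$ is not a retract of a triple loop space.
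\end{thm}

Since $\K_n$ is connected, the recognition principle \cite{May} gives

\begin{cor}\label{C:Cubes}
For $n\geq4$, no space weakly equivalent to $\K_n$ admits an action of the little $3$-cubes operad.
\end{cor}

Theorem \ref{T:Main} will be deduced at the end of this section from Propositions \ref{P:Topological}, \ref{P:Even}, and \ref{P:Odd}.

\subsection{From a triple delooping to a cocycle}\label{S:Reduction}

\begin{prop}\label{P:Topological}
Let $p$ be any odd prime and let $4\leq j\leq\infty$. If $(T_j\K_n)_{(p)}$ is a retract of a triple loop space, then there is a primitive cocycle of weight $2p$ which is not a Lie element.
\end{prop}

\begin{proof}
Localize all spaces and maps at $p$. Put $k=n-2$ and $X=\Omega^3S^{2k+1}$. Any map from $S^{2k-2}$ to a retract of a triple loop space extends over $X$. So the class $v$ of Proposition \ref{P:Evaluation} extends to a map $\bar v\colon X\to T_j\K_n$. Let
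$$
h\colon\Sigma^2X\longrightarrow\Omega C(3)
$$
be the adjoint of $e\circ\Sigma^3\bar v$. Since $\Sigma^2X$ is a suspension, its reduced homology consists of primitives, and a sum of maps out of it induces the sum of the maps on reduced homology. By (1) and (2) of Proposition \ref{P:Evaluation}, $h_*$ therefore takes every reduced homology class to a primitive cocycle.

We have $\Omega C(3)\simeq\Omega(S^{n-1}\vee S^{n-1})\times\Omega S^{n-1}$. By the Hilton-Milnor theorem, there is a map $r\colon\Omega C(3)\to\Omega S^{2k+1}$ with $r\circ\Omega w\simeq\mathrm{id}$. By (3) of Proposition \ref{P:Evaluation}, $r\circ h$ is adjoint to a self-map of $X$ which is an isomorphism on $\pi_{2k-2}$. Lemma \ref{L:SelfMaps} now gives a class $f$ of degree $2kp$ in the image of $h_*$ with $r_*f\neq0$. This is a primitive cocycle of weight $2p$.

Every Lie element of $\A_3$ is spherical, being the Hurewicz image of a sum of Samelson products. On the other hand, $\pi_{2kp}\Omega S^{2k+1}$ is finite and the integral homology of $\Omega S^{2k+1}$ is torsion-free. Hence $H_{2kp}(\Omega S^{2k+1})$ has no nonzero spherical class, and $f$ is not a Lie element.
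\end{proof}

\subsection{Longitudes}\label{S:Longitudes}

The rest of the argument is algebraic. Its first step is to turn \eqref{E:Pentagon} into equations in free algebras. For $a\in\T_2$, let
$$
\partial a=a(y,z)-a(x+y,z)+a(x,y+z)-a(x,y)\in\T_3.
$$

\begin{lemma}\label{L:TwoCocycles}
If $a\in\T_2$ has weight $m\geq3$ and $\partial a=0$, then $a$ is a scalar multiple of $(x+y)^m-x^m-y^m$.
\end{lemma}

\begin{proof}
Setting $y=z=0$, and then $x=y=0$, shows that $x^m$ and $y^m$ do not occur in $a$. Next take a word in $x,y,z$ which contains all three letters and contains $y$ just once. Its coefficients in $a(x+y,z)$ and $a(x,y+z)$ must agree. This says that two words in $x,y$, other than $x^m$ and $y^m$, have the same coefficient in $a$ if they differ in one position. For $m\geq3$, the edge graph of the $m$-cube stays connected when two opposite vertices are removed, so all these coefficients are equal.
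\end{proof}

Adjoin a point labeled $0$. Regard $\A_m$ and $\T_m$ as subalgebras of $\A_{\{0,\ldots,m\}}$, with $x_i=t_{0i}$. For $1\leq i\leq m$, let $\delta_i\colon\A_m\to\A_{\{0,\ldots,m\}}$ be the map which doubles the $i^{th}$ point and labels the new copy $0$. Thus $\delta_it_{ij}=t_{ij}+x_j$, and $\delta_i$ fixes the generators not involving $i$. If $f\in\A_m$ is primitive, then $\delta_if-f$ is primitive and is killed by the deletion of $0$, so it lies in $\T_m$.

\begin{defin}\label{D:Longitude}
The $i^{th}$ \emph{longitude} of a primitive $f\in\A_m$ is $\lambda_i(f)=\delta_if-f\in\T_m$.
\end{defin}

By the relations, $x_i$ has zero bracket with the image of $\delta_i$, and $x_1+\cdots+x_m$ has zero bracket with $\A_m$. Therefore
\begin{equation}\label{E:Tangential}
[f,x_i]=-[\lambda_i(f),x_i]
\qquad\text{and}\qquad
\sum_i\,[\lambda_i(f),x_i]=0.
\end{equation}
Longitudes are natural. Namely, if a partially defined function $\phi$ is extended by $0\mapsto0$, then $\delta_j\phi^*=\phi^*\delta_{\phi(j)}$, as one checks on generators. So $\lambda_j(\phi^*f)$ is obtained from $\lambda_{\phi(j)}(f)$ by the substitution $x_i\mapsto\sum_{\phi(i')=i}x_{i'}$. It is zero if $\phi(j)$ is undefined.

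\begin{lemma}\label{L:Longitudes}
Let $f$ be a primitive cocycle, with longitudes $\lambda_1,\lambda_2,\lambda_3\in\T_3$ and with $g_1,g_2,g_3$ as in \eqref{E:ThreeForms}. Then
\begin{align}
\lambda_1&=g_1(x+y,z)-g_1(x,y+z)+g_1(x,y),\label{E:L1}\\
\lambda_2&=\lambda_1-g_1(y,z)+g_2(x,y+z)-g_2(x,y),\label{E:L2}\\
\lambda_3&=\lambda_2+g_2(y,z)-g_2(x+y,z)+g_3(x,y),\label{E:L3}\\
\lambda_3&=g_3(y,z)-g_3(x+y,z)+g_3(x,y+z).\label{E:L4}
\end{align}
If $f$ has weight $2p$, there is $\mu\in\F_p$ such that
\begin{equation}\label{E:Mu}
g_1-g_2+g_3=\mu\big((x+y)^{2p}-x^{2p}-y^{2p}\big).
\end{equation}
\end{lemma}

\begin{proof}
Delete the $i^{th}$ point from $\delta_if-f$. The first term becomes $f$ with the label $i$ changed to $0$, and the second becomes zero. Hence
$$
\lambda_1(0,x,y)=g_1(x,y),\qquad\lambda_2(x,0,y)=g_2(x,y),\qquad\lambda_3(x,y,0)=g_3(x,y).
$$
For $j=1,2,3,4$, take the $j^{th}$ longitude of \eqref{E:Pentagon}, set $x_j=0$, and call the remaining variables $x,y,z$ in order. By naturality, the four results are
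\begin{align*}
-\lambda_1(x,y,z)+\lambda_1(0,x+y,z)-\lambda_1(0,x,y+z)+\lambda_1(0,x,y)&=0,\\
\lambda_1(0,y,z)-\lambda_1(x,y,z)+\lambda_2(x,y,z)-\lambda_2(x,0,y+z)+\lambda_2(x,0,y)&=0,\\
\lambda_2(y,0,z)-\lambda_2(x+y,0,z)+\lambda_2(x,y,z)-\lambda_3(x,y,z)+\lambda_3(x,y,0)&=0,\\
\lambda_3(y,z,0)-\lambda_3(x+y,z,0)+\lambda_3(x,y+z,0)-\lambda_3(x,y,z)&=0.
\end{align*}
These are \eqref{E:L1}--\eqref{E:L4}. Adding \eqref{E:L1}, \eqref{E:L2}, and \eqref{E:L3} and comparing with \eqref{E:L4} gives $\partial(g_1-g_2+g_3)=0$. Now apply Lemma \ref{L:TwoCocycles}.
\end{proof}

\begin{example}\label{Ex:Parity}
For the element $c$ itself, \eqref{E:c} gives $g_1-g_2+g_3=3[x,y]$ when $n$ is even. When $n$ is odd, it gives $g_1-g_2+g_3=[x,y]=(x+y)^2-x^2-y^2$, which already has the shape of the right side of \eqref{E:Mu}. This is why \eqref{E:Mu} is enough for even $n$ but not for odd $n$.
\end{example}

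\subsection{Even ambient dimension}\label{S:Even}

\begin{prop}\label{P:Even}
If $n$ is even and $p\geq5$, every primitive cocycle of weight $2p$ is a Lie element.
\end{prop}

\begin{proof}
Let $f$ be such a cocycle. By Lemma \ref{L:LeadingTerm}, $g_1-g_2+g_3\equiv3\theta[x,y]^p$. So the left side of \eqref{E:Mu} maps to zero in the commutative ring $\F_p[x,y]$. The right side maps to $2\mu x^py^p$, and hence $\mu=0$. This means that $3\theta[x,y]^p$ is a Lie element. Since $p\neq3$, so is $\theta c^p$, and therefore so is $f$.
\end{proof}

\subsection{Odd ambient dimension}\label{S:Odd}

In this subsection $n$ is odd and $p=3$. All generators now have odd degree, so that $[x,y]=xy+yx$ and $x^2=\frac12[x,x]$.

Let $\rho$ be the linear operator on $\T_m$ which moves the last letter of a word to the front, with no sign. On elements of weight six, define
$$
\mathcal N=\sum_{i=0}^5(-\rho)^i=(1-\rho)(1+\rho^2+\rho^4).
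$$
Then $\mathcal N\rho=\rho\mathcal N=-\mathcal N$, so $\mathcal N$ kills all brackets of weight six. Since $p=3$, it also kills everything fixed by $\rho^2$, and in particular the cube of any element of weight two. Thus $\mathcal N$ kills all primitives of weight six. It commutes with linear substitutions of the variables.

\begin{lemma}\label{L:Trace}
If $f$ is a primitive cocycle of weight six, then
$$
\mathcal N\big(\lambda_1^{(1)}+\lambda_2^{(2)}+\lambda_3^{(3)}\big)=0.
$$
\end{lemma}

\begin{proof}
For a homogeneous derivation $D$ of $\T_3$ of positive degree, define a matrix $J(D)$ over $\T_3$ by $Dx_i=\sum_jJ(D)_{ij}\,x_j$. Let $\tau(D)$ be the class of $\sum_iJ(D)_{ii}$ in the quotient of $\T_3$ by the span of all brackets. With $\epsilon=(-1)^{|D||E|}$, the Leibniz rule gives
$$
J([D,E])=DJ(E)-\epsilon EJ(D)+\epsilon J(E)J(D)-J(D)J(E).
$$
The traces of the last two terms cancel modulo brackets, so
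\begin{equation}\label{E:Cocycle}
\tau([D,E])=D\tau(E)-\epsilon E\tau(D).
\end{equation}

For primitive $a\in\A_3$, let $D_a=[a,-]$. By \eqref{E:Tangential}, this is a derivation of $\T_3$ which takes every generator to a bracket. So it kills the classes $\tau(D_{t_{ij}})$, which have weight one. By \eqref{E:Cocycle} and induction on the weight, $\tau(D_a)=0$ for every Lie element $a$ of weight at least two.

Now let $D=D_c$ and $J=J(D)$. The degree of $c$ is even, so $D_{c^3}=D^3$ in characteristic three, and
$$
J(D^3)=D^2J+2(DJ)J+J(DJ)+J^3.
$$
The first term has trace $D^2\tau(D)=0$, and the traces of the next two add up to a multiple of three. So $\tau(D^3)$ is the class of $\sum_{i,j,k}J_{ij}J_{jk}J_{ki}$. The entries of $J$ have weight two, so this sum is fixed by $\rho^2$ and is killed by $\mathcal N$. Since $f\equiv\theta c^3$, we conclude that $\mathcal N\tau(D_f)=0$.

Finally, $D_fx_i=x_i\lambda_i-\lambda_ix_i$ by \eqref{E:Tangential}, so that $J(D_f)_{ii}=\rho(\lambda_i^{(i)})-\lambda_i$. Since $\lambda_i$ is primitive, $\mathcal N\lambda_i=0$. Thus $\mathcal N\tau(D_f)=-\sum_i\mathcal N\lambda_i^{(i)}$, which proves the lemma.
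\end{proof}

The next lemma is the computation which is special to weight six.

\begin{lemma}\label{L:WeightSix}
Let $A,B\in\T_2$ be primitive elements of weight six such that
$$
[A,x]+[B,y]=0\qquad\text{and}\qquad\mathcal N\big(A^{(1)}+B^{(2)}\big)=0.
$$
Then $\langle A,(xy)^3\rangle=\langle B,(xy)^3\rangle$.
\end{lemma}

\begin{proof}
For a word $u$ of length seven, let $\Phi(u)=\langle Ax+By,u\rangle$. The first hypothesis says that $Ax+By=xA+yB=\rho(Ax+By)$. So $\Phi$ is invariant under cyclic permutations of the letters. In particular,
$$
\langle A,(xy)^3\rangle=\Phi(x^2yxyxy)\qquad\text{and}\qquad\langle B,(xy)^3\rangle=\Phi(y^2xyxyx).
$$

For a word $u$ of length six, let $u_j$ be the word obtained by repeating its $j^{th}$ letter. The coefficient of $u$ in $A^{(1)}+B^{(2)}$ is $\Phi(u_6)$. So the second hypothesis says that $\sum_{j=1}^6(-1)^j\Phi(u_j)=0$ for every $u$. Taking $u=x^3y^3$ and $u=x^2yxy^2$, we get
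\begin{equation}\label{E:TwoRelations}
\Phi(x^4y^3)=\Phi(y^4x^3)\qquad\text{and}\qquad\Phi(x^2yx^2y^2)=\Phi(y^2xy^2x^2).
\end{equation}

We now use primitivity. Modulo Lie elements, $B$ is a combination of $x^6$, $[x,y]^3$, and $y^6$. So its component of bidegree $(4,2)$ is a Lie element. It is therefore a combination of $[y_0,y_4]$, $[y_1,y_3]$, and $y_2^2$, where $y_0=y$ and $y_{i+1}=[x,y_i]$. Explicitly,
\begin{align*}
y_1&=xy+yx, & y_3&=x^3y+x^2yx-xyx^2-yx^3,\\
y_2&=x^2y-yx^2, & y_4&=x^4y-2x^2yx^2+yx^4.
\end{align*}
The coefficients of four words in these three elements are as follows.
$$
\begin{array}{c|cccc}
 & yx^4y & x^4y^2 & x^2y^2x^2 & x^2yxyx\\ \hline
{[y_0,y_4]} & 2 & 1 & 0 & 0\\
{[y_1,y_3]} & 2 & 0 & 0 & -1\\
y_2^2 & -1 & 0 & -1 & 0
\end{array}
$$
Each row satisfies the same linear relation, and hence
$$
\langle B,yx^4y\rangle=2\langle B,x^4y^2\rangle+\langle B,x^2y^2x^2\rangle-2\langle B,x^2yxyx\rangle.
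$$
Since $\langle B,u\rangle=\Phi(uy)$ and $\Phi$ is cyclically invariant, this reads
$$
\Phi(x^4y^3)+\Phi(x^2yx^2y^2)=2\Phi(x^2yxyxy).
$$
The same argument applies to the component of $A$ of bidegree $(2,4)$, with $x$ and $y$ exchanged. It gives
$$
\Phi(y^4x^3)+\Phi(y^2xy^2x^2)=2\Phi(y^2xyxyx).
$$
The left sides of the last two equations agree by \eqref{E:TwoRelations}, and so the right sides agree as well.
\end{proof}

\begin{prop}\label{P:Odd}
If $n$ is odd and $p=3$, every primitive cocycle of weight six is a Lie element.
\end{prop}

\begin{proof}
Let $f$ be such a cocycle, and let $\theta$ and $\mu$ be as in Lemmas \ref{L:LeadingTerm} and \ref{L:Longitudes}. We will show that $\theta=0$.

In the quotient of $\T_2$ by the two-sided ideal generated by $x^2$ and $y^2$, the element $[x,y]$ is central. So all Lie elements of weight above two vanish there. This quotient has the alternating words as a basis, and it follows that $(xy)^3$ does not occur in any Lie element. It occurs with coefficient one in both $[x,y]^3$ and $(x+y)^6$. Thus $\langle g_i,(xy)^3\rangle=\theta$ for each $i$, and \eqref{E:Mu} gives $\mu=\theta$.

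Define
$$
A=-g_1+\mu\big((x+y)^6-x^6\big)\qquad\text{and}\qquad B=g_3.
$$
These elements are primitive, since $(x+y)^6$ and $x^6$ are cubes of Lie elements of weight two. They satisfy
\begin{equation}\label{E:Coefficients}
\langle A,(xy)^3\rangle=0\qquad\text{and}\qquad\langle B,(xy)^3\rangle=\theta.
\end{equation}
So it is enough to verify the hypotheses of Lemma \ref{L:WeightSix}.

After $g_2$ is eliminated by means of \eqref{E:Mu}, equations \eqref{E:L1}, \eqref{E:L2}, and \eqref{E:L4} become
\begin{align*}
\lambda_1&=\phantom{A(y,z)}-A(x+y,z)+A(x,y+z)-A(x,y),\\
\lambda_2&=A(y,z)-A(x+y,z)+B(x,y+z)-B(x,y),\\
\lambda_3&=B(y,z)-B(x+y,z)+B(x,y+z).
\end{align*}
Collecting the terms in each of the four columns, we find that
\begin{align}
[\lambda_1,x]+[\lambda_2,y]+[\lambda_3,z]&=\partial\big([A,x]+[B,y]\big),\label{E:Special}\\
\lambda_1^{(1)}+\lambda_2^{(2)}+\lambda_3^{(3)}&=\partial\big(A^{(1)}+B^{(2)}\big).\label{E:Divergence}
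\end{align}

The left side of \eqref{E:Special} is zero by \eqref{E:Tangential}. By Lemma \ref{L:TwoCocycles},
$$
[A,x]+[B,y]=\nu\big((x+y)^7-x^7-y^7\big)
$$
for some $\nu\in\F_3$. Add up the coefficients of all words of bidegree $(6,1)$. The left side equals $Ax-xA+By-yB$, so it gives zero, while the right side gives $7\nu$. Hence $\nu=0$, which is the first hypothesis.

Let $E=\mathcal N(A^{(1)}+B^{(2)})$. By \eqref{E:Divergence} and Lemma \ref{L:Trace}, $\partial E=0$. So $E$ is a multiple of $(x+y)^6-x^6-y^6$, and in particular $\rho E=E$. But $\rho\mathcal N=-\mathcal N$, so we also have $\rho E=-E$. Hence $E=0$, which is the second hypothesis.

Lemma \ref{L:WeightSix} and \eqref{E:Coefficients} now give $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
If $(T_j\K_n)_{(p)}$ were a retract of a triple loop space, Proposition \ref{P:Topological} would give a primitive cocycle of weight $2p$ which is not a Lie element. This is impossible by Proposition \ref{P:Even} if $n$ is even and $p\geq5$, and by Proposition \ref{P:Odd} if $n$ is odd and $p=3$. For the last statement, note that a connected retract of a triple loop space is a retract of its basepoint component. This component and its localizations are again triple loop spaces.
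\end{proof}

\section{The case of framed knots and links}\label{S:Variants}

Because Theorem \ref{T:Main} is about retracts, it passes to any space which has $\K_n$ as a retract. Let $\K_n^{fr}$ be the space of long knots with a normal framing which is standard near infinity. Let $\mathcal L_{m,n}$ be the space of string links in $\R^n$ with $m\geq1$ strands.

\begin{cor}\label{C:Variants}
For $n\geq4$, none of the spaces $\overline{\K}_n$, $\K_n^{fr}$, and $\mathcal L_{m,n}$ is a retract of a triple loop space. None of them is weakly equivalent to an algebra over the little $3$-cubes operad.
\end{cor}

\begin{proof}
The map $\K_n\to\Omega S^{n-1}$ given by the unit tangent vector is null-homotopic \cite[Proposition 5.17]{Sin:Operads}. Its homotopy fiber is $\overline{\K}_n$, and its homotopy pullback along $\Omega SO(n)\to\Omega S^{n-1}$ is $\K_n^{fr}$. Therefore
$$
\overline{\K}_n\simeq\K_n\times\Omega^2S^{n-1}\qquad\text{and}\qquad\K_n^{fr}\simeq\K_n\times\Omega SO(n-1).
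$$
For links, the map $\mathcal L_{m,n}\to\K_n$ which keeps only the first strand has a section up to homotopy. It is given by tying the knot inside a thin tube around the first strand of the trivial link. So $\K_n$ is a retract of each of the three spaces, and Theorem \ref{T:Main} gives the first statement.

In each of the three spaces all path components are equivalent to each other, so each component has $\K_n$ as a retract. The component of the unit in an algebra over the little $3$-cubes is a triple loop space \cite{May}, and the second statement follows.
\end{proof}

\end{document}
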